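\documentclass[final,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Dt}{\mathcal D}

\begin{document}

\title{Sharp Bounds on the Hyperfine Splittings in Bottomonium and the
$B_q$ $(q=n,s,c)$ Mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperfine splittings (HFS) of heavy mesons are related to each other
without specifying the static potential $V$ or the value of the spin-spin
coupling. If $rV''/V'$ increases with $r$, as in the Cornell potential,
$\ln|R_1(0)|^2$ is proved to be convex in the logarithm of the reduced
mass $\mu$. This establishes the 1996 conjecture of Collins, Imbo, King,
and Martell for the ground state; for the $2S$ state the conjecture is
shown to be false. If $V$ is also concave, we prove that
$|R_1(0)|^2/[\mu(M_{2S}-M_{1S})]^{3/2}$ increases and
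$|R_2(0)/R_1(0)|^2$ decreases with $\mu$. All these bounds are saturated
by power laws. For a universal coupling and $m_b/m_c=3.4$ they give
$58.9(3)~{\rm MeV}\le M(B_c^*)-M(B_c)\le 63.9(8)$~MeV, in place of the
range 51--95~MeV that follows from the known monotonicity theorem. The
ATLAS value is at the upper end of this interval.
\end{abstract}

\maketitle

\section{Introduction}

This year the ATLAS collaboration observed the $B_c^*$ meson in the decay
$B_c^*\to B_c\gamma$ \cite{ATLAS}. Its hyperfine splitting (HFS),
$\Delta(b\bar c)=64.5\pm1.4^{+1.0}_{-1.4}$~MeV, exceeds the lattice values
54(3) and 55(3)~MeV \cite{lat} and a recent preliminary one,
59.07(30)~MeV, with a statistical error only \cite{lat2}. The ground-state
HFS is now measured in all three heavy quarkonia, so that one can ask
whether a single potential describes them.

Badalian, Bakker, and Danilkin \cite{BBD} described bottomonium and the
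$B_q$ mesons with one spin-spin coupling and predicted
$\Delta(b\bar c)=57.5(10)$~MeV. The error of such a prediction does not
include the choice of the static potential $V(r)$, to which the wave
function (w.f.) at the origin is very sensitive. Potential models give
mostly 50--70~MeV \cite{ATLAS}, and a recent one gives 72~MeV
\cite{Huang}. Two ways of removing this dependence have been used:

\begin{enumerate}
\item One proves inequalities for a class of potentials. For concave $V$
it is known that $|R_2(0)|<|R_1(0)|$ \cite{Martin} and that
$|R_1(0)|^2/\mu$ increases with the reduced mass $\mu$ \cite{RQT}. The
latter theorem confines $\Delta(b\bar c)$ only to the range 51--95~MeV.

\item One interpolates between charmonium and bottomonium. Collins, Imbo,
King, and Martell \cite{CIKM} did so with a formula that is exact for
power laws, and obtained an estimate of $\Delta(b\bar c)$ with an expected
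accuracy of 10\%. On the basis of numerical examples and approximation
schemes they conjectured that, for every radial quantum number $n$ and
$\mu_1<\mu_2<\mu_3$,
\be
 a_n(\mu_2)<a_n(\mu_1)^{1-q}a_n(\mu_3)^q,\quad
 q=\frac{\ln(\mu_2/\mu_1)}{\ln(\mu_3/\mu_1)},
\label{conj}
\ee
if $rV''/V'$ increases with $r$, and that the inequality is reversed if it
decreases. Here $a_n=|R_n(0)|^2$. To our knowledge no proof has been
given, even for $n=1$.
\end{enumerate}

Here we prove both directions of (\ref{conj}) for $n=1$ and give a
counterexample for $n=2$. We also derive two new monotonicity properties
involving the $2S$ state. They supply a lower bound on $\Delta(b\bar c)$
and order the ratios of the $2S$ and $1S$ splittings.

The proofs count sign changes, as in Refs.~\cite{Martin,RQT}, and use
elementary forms of the variation-diminishing property and of the convex
ordering of distributions \cite{Karlin}. The main new step is Lemma~2.

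\section{The HFS and the static potential}

To first order in the contact spin-spin potential,
\be
 \Delta_n=\frac89\,\frac{\alpha_{\rm hf}}{m_1m_2}\,a_n(\mu),\qquad
 \mu=\frac{m_1m_2}{m_1+m_2}.
\label{hfs}
\ee
In the einbein approximation of Ref.~\cite{BBD} the same formula holds
with $m_i$ replaced by the dynamical masses $\omega_i$. In both cases
$a_n=u_n'(0)^2$, where
\be
 -u_n''+Uu_n=E_nu_n,\qquad U=2\mu V(r),
\label{sch}
\ee
$u_n(0)=0$, and $\int_0^\infty u_n^2dr=1$. The potential $V$ is taken to be
flavor independent. The spin-averaged $2S$--$1S$ spacing is denoted by
$D$, so that $\delta\equiv E_2-E_1=2\mu D$.

The shape of the potential is described by
\be
 \gamma(r)=-rV''(r)/V'(r),
\ee
which equals 2 for the Coulomb and 0 for the linear potential. We call $V$
\emph{admissible} if it is twice continuously differentiable, $V'>0$,
$\gamma$ is bounded, and $\sup\gamma<3$. The last condition excludes
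$1/r^2$ singularities and short-range potentials.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $V$ be admissible and
$\gamma$ not constant. If $\gamma$ is nonincreasing, $\ln a_1$ is strictly
convex in $\ln\mu$, i.e., (\ref{conj}) holds for $n=1$. If $\gamma$ is
nondecreasing, $\ln a_1$ is strictly concave in $\ln\mu$.}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $V$ be admissible and
$\gamma$ nonnegative, nonincreasing, and not constant. Then
$a_1/(\mu D)^{3/2}$ strictly increases with $\mu$, and $a_2/a_1$ strictly
decreases.}

\medskip\noindent\textbf{Theorem 3.} \emph{There are admissible potentials
with $\gamma$ strictly decreasing and $0<\gamma<2$ for which (\ref{conj})
fails for $n=2$.}\medskip

For constant $\gamma$, scaling gives $a_n\propto\mu^{3/(3-\gamma)}$ and
$\mu D\propto\mu^{2/(3-\gamma)}$. The inequalities of Theorems 1 and 2
then become equalities, so they are sharp.

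The condition $\gamma\ge0$ is concavity, which holds in QCD \cite{Bachas}.
The monotonicity of $\gamma$ is an assumption. It means that $\ln V'$ is
convex in $\ln r$, and it holds for any positive sum of powers in $V'$.
For $V=\sigma r-\kappa/r$ one has $\gamma=2\kappa/(\kappa+\sigma r^2)$.
According to Ref.~\cite{CIKM} it also holds for the Lichtenberg-Wills and
(numerically) the Buchm\"uller-Tye potentials, which have a running
coupling.

\section{The w.f. at the origin for the ground state}

In this section $u=u_1$, $E=E_1$, and $a=a_1$. A dot denotes
$\partial/\partial t$ at fixed $r$, with $t=\ln\mu$. We put
\begin{gather}
 \rho=u^2,\quad P(r)=\int_0^r\rho\,dr',\quad S=1-P,\nonumber\\
 W=-u'/u,\qquad L=S/\rho .
\end{gather}
The function $J=u'^2+(E-U)u^2$ obeys $J'=-U'\rho$, and therefore
\be
 \rho W'=J=\int_r^\infty U'\rho\,dr'>0 .
\label{J}
\ee
Thus $W$ increases, and $L=\int_0^\infty dy\,\rho(r+y)/\rho(r)$ decreases.

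For a function $X(r)$ with ground-state average $\av X$ we define
\begin{align}
 C[X](r)&=\int_0^r(\av X-X)\rho\,dr'\nonumber\\
 &=\int_0^\infty X'(r')P(r_<)S(r_>)\,dr',
\label{C}
\end{align}
where $r_<$ and $r_>$ are the smaller and the larger of $r,r'$. The ratio
$\bar X=C[X]/S$ is the mean of $X$ over $(r,\infty)$ minus $\av X$. It
satisfies
\be
 L\bar X'=\bar X+\av X-X .
\label{bar}
\ee
If $X'>0$, then $\bar X>0$ and $\bar X'>0$.

Let $\delta U$ be a variation of $U$. Linearizing $W'=W^2-U+E$ and using
$\delta E=\av{\delta U}$ gives
$(\rho\,\delta W)'=(\av{\delta U}-\delta U)\rho$. With $\Omega'=\delta W$
and the normalization of $u$ we find
\begin{gather}
 \rho\,\delta W=C[\delta U],\qquad
 \delta\ln\rho=2(\av\Omega-\Omega),\nonumber\\
 \delta P=2C[\Omega].
\label{var}
\end{gather}
At the origin this gives $\delta\ln a=2\int S\,\delta W dr
=2\int L\,C[\delta U]dr$. The kernel in (\ref{C}) is symmetric, so that
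\be
 \delta\ln a=\int_0^\infty K\,\delta U'\,dr,\qquad K=2C[\tau]>0,
\label{K}
\ee
where $\tau$ is defined by $\tau'=L$ and $\av\tau=0$. Explicitly,
\be
 K=2S\int_0^rPL\,dr'+2P\int_r^\infty SL\,dr'.
\label{Kexp}
\ee
From $K'=-2\rho\tau$ it follows that
\be
 K''+2WK'=-2S .
\label{Keq}
\ee

We use (\ref{K}) for two variations. A change of $t$ has $\delta U=U$. The
dilatation $u\to\lambda^{1/2}u(\lambda r)$ has $\delta U'=(3-\gamma)U'$,
$\delta P=r\rho$, and $\delta\ln a=3$. For the exponent $e=\dot a/a$ we
obtain
\be
 e=\int_0^\infty KU'dr,\qquad 3=\int_0^\infty(3-\gamma)KU'dr .
\label{two}
\ee

These formulas may be differentiated in $t$. For admissible $V$ and some
small $\nu>0$, the force $V'$ is $O(r^{-3+\nu})$ at the origin, and at
infinity it lies between a multiple of $r^{-3+\nu}$ and a power of $r$.
Hence there are infinitely many bound states for every $\mu$, and by
Hardy's inequality the operators (\ref{sch}) form an analytic family
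\cite{Kato}. The functions $u_n$ and $\dot u_n$ are $O(r)$ at the origin
and decay exponentially, locally uniformly in $t$. By (\ref{var}), $\dot W$
is integrable at the origin and polynomially bounded at infinity. The
$t$-derivatives of $\ln\rho$, $\ln P$, $\ln S$, and $\ln L$ are therefore
bounded at the origin and polynomially bounded at infinity. By
(\ref{Kexp}), $K$ and $\dot K$ are $O(r^2)$ at the origin and decay
exponentially.

It is convenient to use also $s=P(r)\in(0,1)$ as a variable; a subscript
$s$ denotes a derivative. We call a function \emph{descending} if it never
takes a negative value to the left of a positive one.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $Y$ be continuous on $[0,1]$,
$Y(0)=Y(1)=0$, and $-Y_{ss}+c(s)Y=F$ on $(0,1)$ with $c\ge0$. If $F$ is
descending, so is $Y$.}

\smallskip\noindent\emph{Proof.} On a maximal interval where $Y<0$, the
function $F$ is negative somewhere. Otherwise $Y$ would be concave there
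and vanish at the ends, and so be nonnegative. Likewise, $F$ is positive
somewhere on each maximal interval where $Y>0$. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.} \emph{For every admissible potential,
$Z=K+\dot K$ is descending and has finitely many zeros.}

\smallskip\noindent\emph{Proof.} We apply (\ref{var}) with $\delta U=U$ and
put
\be
 B=\frac{C[U]}S,\quad A=\frac{2C[\Omega]}S=\frac{\dot P}S,\quad
 \eta=\frac{\dot\rho}\rho .
\ee
Then $\Omega'=\dot W=LB$ and $\eta=2(\av\Omega-\Omega)$. Both $A$ and $B$
are positive, with positive derivatives. Differentiating (\ref{Keq}) in
$t$ and using $\dot WK'=-2S\tau B$ gives $Z''+2WZ'=-2Sf$, or
\be
 -Z_{ss}=\frac{2S}{\rho^2}\,f,\qquad f=1-A-2\tau B .
\label{Z}
\ee
We show that $f'<0$ at every zero of $f$. Then $f$ is descending and has
at most one zero. Lemma~1 shows that $Z$ is descending, and $Z$ has
finitely many zeros because it is strictly concave or strictly convex on
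each of at most two intervals.

Let $f(r)=0$. If $\tau(r)\ge0$, then $f'=-A'-2LB-2\tau B'<0$. If
$\tau(r)<0$, we put
\be
 z=-2\tau B=A-1>0 .
\ee
Using (\ref{bar}) for $A$ and $B$, we find at this point
\be
 Lf'=-1-\eta-2L^2B+\frac zB\,(\av U-U).
\label{fp}
\ee
Since $\Omega'=B\tau'$ and $B$ increases,
$\Omega(r')-\Omega(r)\ge B(r)[\tau(r')-\tau(r)]$ for all $r'$. Averaging
over $r'$ gives
\be
 \eta\ge z .
\label{eta}
\ee
Thus $f'<0$ if $U(r)\ge\av U$, and we may assume $U(r)<\av U$. As $U$
increases, (\ref{C}) gives $SB\ge(\av U-U)P$, whence
\be
 Lf'\le-1-\eta-2L^2B+zS/P .
\label{fp2}
\ee
There are two cases.

(i) $P\ge3/10$. Since $L$ decreases,
\[
 -\tau=\int_r^\infty SL\,dr'-\int_0^rPL\,dr'
 \le\int_r^\infty L^2\rho\,dr'\le L^2S ,
\]
so that $2L^2B\ge z/S$. With (\ref{eta}),
\[
 Lf'\le-1+z\left(\frac SP-1-\frac1S\right)<0,
\]
because $(1-2P)(1-P)\le P$ for $3/10\le P\le1$.

(ii) $P<3/10$. From $\dot P=\int_0^r\eta\rho\,dr'$ and $\eta'=-2LB$ one has
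$\dot P=\eta P+2\int_0^rPLB\,dr'$. Also $zS=\dot P-S$. Substituting in
(\ref{fp2}) and using that $B$ increases,
\be
 PLf'\le-1+2B\left(\int_0^rPL\,dr'-PL^2\right).
\label{fp3}
\ee
On $(0,r)$ we have $U<\av U<E$, so $u'$ decreases. Since $(u^3)_s=3u'$, the
function $u^3$ is concave in $s$ there, and it vanishes at $s=0$. Hence
$\rho(s')\ge\rho(r)(s'/P)^{2/3}$ for $s'<P=P(r)$, and
\[
 \int_0^rPL\,dr'\le\int_0^P\frac{s'ds'}{\rho(s')^2}
 \le\frac{3P^2}{2\rho^2}\le\frac{PS^2}{\rho^2}=PL^2 .
\]
The last inequality follows from $3P/2<0.45$ and $S^2>0.49$. By
(\ref{fp3}), $f'<0$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.} Differentiating (\ref{two}) in
$t$ gives
\be
 \dot e=\int_0^\infty ZU'dr,\qquad 0=\int_0^\infty(3-\gamma)ZU'dr .
\ee
The second relation shows that $Z$ takes both signs. By Lemma~2 there is
an $r_0$ such that, apart from finitely many zeros, $Z>0$ for $r<r_0$ and
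$Z<0$ for $r>r_0$. Combining the two relations,
\be
 [3-\gamma(r_0)]\,\dot e=\int_0^\infty[\gamma(r)-\gamma(r_0)]ZU'dr .
\ee
The integrand is nonnegative if $\gamma$ is nonincreasing and nonpositive
if $\gamma$ is nondecreasing. It vanishes identically only for constant
$\gamma$. Since $\dot e=d^2\ln a/dt^2$, the theorem follows.
\hfill$\square$

\section{The $2S$ state}

\noindent\emph{Proof of Theorem 2.} Let $\Dt$ denote $\partial/\partial t$
at fixed $s$. Then $\Dt r=-\xi$, where $\xi=\dot P/\rho>0$.

First we show that $\xi/r$ is nonincreasing. For $c>0$, take the
$t$-variation minus $c$ times the dilatation. It has
$\delta U'=[1-c(3-\gamma)]U'$, which is descending, and
$\delta P=\rho(\xi-cr)$. By (\ref{C}), $-(C[X])_{ss}=X'/\rho$. Applying
Lemma~1 twice to (\ref{var}), we see that $\delta W$, and then $\delta P$,
is descending. So $\xi-cr$ is descending for every $c>0$, which proves the
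claim. At the origin $\dot P\sim eP$ and $P\sim r\rho/3$, so that
$\xi/r\to e/3$.

Next we consider $h=\Dt\ln\rho=\xi'$. By (\ref{J}),
\be
 \rho_{ss}=-\frac{2J}{\rho^2},\qquad J=\int_s^1U'ds' .
\label{I}
\ee
The function $\Dt\ln U'=1+\gamma\xi/r$ is bounded and nonincreasing; here
$\gamma\ge0$ is used. Therefore $j=\Dt\ln J$, its weighted mean over
$(s,1)$, is nonincreasing. For any constant $c$, the function
$Y=(h-c)\rho=\dot\rho-\xi\rho'-c\rho$ vanishes at both ends, and (\ref{I})
gives
\be
 -Y_{ss}+\frac{4J}{\rho^3}\,Y=\frac{2J}{\rho^2}\,(j-3c).
\ee
By Lemma~1, $h-c$ is descending for every $c$. Thus $h$ is nonincreasing,
with $h(0)=e/3$. It is nonnegative because $\xi>0$. It is not constant:
otherwise $j$, $\gamma\xi/r$, and $\xi/r$ would all be constant, and so
would $\gamma$.

Now let $\varphi=u_2/u_1$, with $\varphi(0)=\sqrt{a_2/a_1}$, and
$w=u_1'u_2-u_1u_2'$. Since $w'=\delta\,u_1u_2$, $w$ vanishes at both ends,
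and $u_2$ has one node, we have $w>0$. Moreover,
\be
 w_s=\delta\,\varphi,\quad\varphi_s=-\frac w{\rho^2},\quad
 -w_{ss}=\frac{\delta\,w}{\rho^2}.
\ee
For $v=\Dt\ln w$ the last equation gives
\be
 (w^2v_s)_s=\frac{\delta\,w^2}{\rho^2}
 \left(2h-\frac{\dot\delta}\delta\right).
\label{v}
\ee
The quantity $w^2v_s=w\,\Dt w_s-w_s\Dt w$ vanishes at both ends. Indeed,
$w$ and $\Dt w$ are $O(r^3)$ at the origin. At infinity $w=O(u_1|u_2|)$,
so the factors $1/u_1$ cancel and exponentially small terms remain.

Integration of (\ref{v}) shows that $\dot\delta/\delta$ is a weighted mean
of $2h$. Hence
\be
 \dot\delta/\delta<2h(0)=2e/3 ,
\ee
which is the first statement of the theorem.

The right-hand side of (\ref{v}) is descending and has zero integral, so
$v_s\ge0$. For $\Psi=\Dt\varphi$ we have $\Psi_s=(v-2h)\varphi_s$, where
$v-2h$ is nondecreasing and not constant, while $\varphi$ decreases. Thus
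$\Psi$ is a concave, non-affine function of $\varphi$. Differentiating
$\int\varphi\,ds=0$ and $\int\varphi^2ds=1$ gives
\be
 \int_0^1\Psi\,ds=\int_0^1\varphi\Psi\,ds=0 .
\label{orth}
\ee
Suppose that $\Psi\ge0$ at $s=0$, where $\varphi$ is largest. By concavity,
either $\Psi\ge0$ everywhere or $(\varphi-\varphi_*)\Psi\ge0$ for some
constant $\varphi_*$. In both cases (\ref{orth}) forces $\Psi\equiv0$, a
contradiction. So $\Psi(0)=d\sqrt{a_2/a_1}/dt<0$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 3.} Take
\be
 U'=\frac{2\mu}{r^2}\,e^{\varepsilon g(\ln r)},\qquad 0<g'<1,\quad g''>0,
\ee
with small $\varepsilon>0$. Then $\gamma=2-\varepsilon g'$ is strictly
decreasing. Rescaling $r\to r/\mu$, we obtain
\be
 \ln(2a_2)=3t+\varepsilon\int_0^\infty\frac{2K_2}{r^2}\,g(\ln r-t)\,dr
 +O(\varepsilon^2).
\label{pert}
\ee
Here $K_2(r)$ is the first-order change of $\ln a_2$ when the unit step
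$\theta_r$, equal to 1 beyond $r$, is added to $U=-2/r$. It is continuous,
$O(r^2)$ at the origin, and exponentially small at infinity.

It suffices to show that $K_2<0$ at the node $r=2$ of $u_2$. If $g''$ is
then concentrated near $\ln2$, the coefficient of $\varepsilon$ in
(\ref{pert}) is strictly concave near $t=0$. This reverses (\ref{conj})
for three fixed masses close to 1 and small $\varepsilon$.

Schwinger's formula $a_2=\int U'u_2^2dr$ gives
\be
 a_2K_2(r)=u_2(r)^2-2\av{U'u_2|\,G\,|\theta_ru_2},
\ee
where $G$ is the reduced resolvent. Since $G$ is symmetric, the last term
is the first-order change of $\int_r^\infty u_2^2dr'$ under the
perturbation $\delta U=U'=2/r^2$. This perturbation raises the orbital
momentum $\ell$ from zero. With $\beta=2\ell+2$ and $y=2r/(\ell+2)$, the
exact density is proportional to $y^\beta(\beta-y)^2e^{-y}$. The
displacement of the node does not affect the probabilities at first order.
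So $K_2(2)<0$ if the probability $N_{\rm in}/N$ inside the node has a
positive derivative at $\beta=2$, where
\begin{gather*}
 N=(\beta+2)\Gamma(\beta+1),\\
 N_{\rm in}=\beta^{\beta+3}\int_0^1\zeta^\beta(1-\zeta)^2
 e^{-\beta\zeta}d\zeta .
\end{gather*}
At $\beta=2$ we have $(\ln N)'=7/4-\gamma_E<5/4$, with Euler's constant
$\gamma_E$. Also $(\ln N_{\rm in})'=5/2+\av{\ln2\zeta-\zeta}$, where the
average is taken with the weight $\zeta^2(1-\zeta)^2e^{-2\zeta}$.
Integrating the derivative of $\zeta^2(1-\zeta)^3e^{-2\zeta}$ gives
$\av{\zeta+1/\zeta}=7/2$. Since $\ln2\zeta\ge1-1/(2\zeta)$,
\[
 (\ln N_{\rm in})'\ge\tfrac74-\tfrac12\av\zeta>\tfrac54 .
\]
Hence $K_2(2)<0$. \hfill$\square$

\section{Results}

From now on $V$ is assumed to be admissible, with $\gamma$ nonnegative and
nonincreasing, and $\alpha_{\rm hf}$ to be universal. We write
$\Delta=\Delta_1$ and $x=m_b/m_c$. Theorem~1 and Eq.~(\ref{hfs}) give
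\begin{gather}
 \Delta(b\bar c)\le\frac{4x}{(1+x)^2}\,
 \Delta(c\bar c)^{1-q}\Delta(b\bar b)^q,\label{up1}\\
 q=\frac{\ln[2x/(1+x)]}{\ln x}.\nonumber
\end{gather}
The right-hand side is the power-law interpolation of Ref.~\cite{CIKM},
which is now proved to be an upper bound. It remains one if
$\alpha_{\rm hf}$ runs at one loop with a scale proportional to a positive
power of $\mu$, because $\ln\alpha_{\rm hf}$ is then convex in $\ln\mu$.

The first part of Theorem~2 gives
\begin{align}
 \Delta(b\bar c)&\ge\frac{\Delta(c\bar c)}x
 \left[\frac{2x}{1+x}\frac{D(b\bar c)}{D(c\bar c)}\right]^{3/2},
 \label{low}\\
 \Delta(b\bar c)&\le x\,\Delta(b\bar b)
 \left[\frac2{1+x}\frac{D(b\bar c)}{D(b\bar b)}\right]^{3/2}.
 \label{up2}
\end{align}
A running coupling would weaken these two bounds by the corresponding
ratios of the couplings.

The masses of Ref.~\cite{PDG} give $\Delta(c\bar c)=112.8(4)$~MeV,
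$\Delta(b\bar b)=61.7(2.0)$~MeV, $D(c\bar c)=605.3(3)$~MeV, and
$D(b\bar b)=572.3(1.2)$~MeV. The separation of the two $B_c(2S)$ peaks,
averaged over CMS and LHCb \cite{Bc2S}, is
\be
 d=\Delta_1(b\bar c)-\Delta_2(b\bar c)=30.2(1.1)~{\rm MeV}.
\ee
Therefore $D(b\bar c)=M(B_c(2S))-M(B_c)-3d/4=574.1(1.3)$~MeV. The ATLAS
value of the HFS is not needed as an input. The bounds are listed in
Table~\ref{tab1}.

\begin{table}
\caption{\label{tab1}Bounds on $M(B_c^*)-M(B_c)$ (in MeV). The last column
gives the error from the experimental input.}
\begin{center}
\begin{tabular}{lccccc}
\hline\hline
 $m_b/m_c$ & ~3.0~ & ~3.2~ & ~3.4~ & ~3.6~ & error\\
\hline
 lower, Eq.~(\ref{low}) & 63.8 & 61.2 & 58.9 & 56.7 & 0.3\\
 upper, Eq.~(\ref{up1}) & 67.7 & 65.8 & 63.9 & 62.2 & 0.8\\
 upper, Eq.~(\ref{up2}) & 65.8 & 65.2 & 64.6 & 64.0 & 2.1\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The masses $m_b=4.82$~GeV and $m_c=1.41$~GeV of Ref.~\cite{BBD} correspond
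to $x\simeq3.4$, for which
\be
 58.9(3)~{\rm MeV}\le\Delta(b\bar c)\le63.9(8)~{\rm MeV}.
\label{win}
\ee
With the same input the monotonicity of $a_1/\mu$ \cite{RQT} gives only
$2\Delta(c\bar c)/(1+x)\le\Delta(b\bar c)\le2x\Delta(b\bar b)/(1+x)$, i.e.,
51--95~MeV. The ATLAS result saturates the upper bound in (\ref{win})
within errors, while the lattice value of Ref.~\cite{lat2} is at the lower
bound. Thus the interval does not decide between them.

Theorem~1 also applies to the ground states in the einbein approximation,
where $\Delta\,\omega_1\omega_2$ must be a log-convex function of the
logarithm of $\omega_1\omega_2/(\omega_1+\omega_2)$. We take the dynamical
masses of Ref.~\cite{BBD}: $(0.616,4.805)$~GeV for $B$,
$(0.689,4.825)$~GeV for $B_s$, $(1.658,4.888)$~GeV for $B_c$, and
5.01~GeV for bottomonium. Interpolation between $\Delta(B)=45.4(1)$~MeV
\cite{CMS} and $\Delta(b\bar b)$ gives
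\be
 M(B_s^*)-M(B_s)\le47.4(2)~{\rm MeV},
\ee
whereas the measured value is 49.4(1)~MeV \cite{CMS}. Hence, with these
dynamical masses, no potential of our class describes the $B$, $B_s$, and
$\Upsilon$ splittings with one coupling. At fixed values of the other
masses, agreement would require $\omega_s\gtrsim0.77$~GeV. Interpolation
between $B_s$ and bottomonium gives $\Delta(b\bar c)\le63.0(1.0)$~MeV,
close to (\ref{win}) and independent of charmonium.

For level-independent quark masses, the second part of Theorem~2 gives
\be
 \frac{\Delta_2(b\bar b)}{\Delta_1(b\bar b)}\le
 1-\frac d{\Delta_1(b\bar c)}\le
 \frac{\Delta_2(c\bar c)}{\Delta_1(c\bar c)} .
\ee
This holds even if $\alpha_{\rm hf}$ depends on the flavors. With the ATLAS
value the middle term is 0.53(2). Then
$M(\Upsilon(2S))-M(\eta_b(2S))\le33(2)$~MeV, in agreement with the measured
24(4)~MeV \cite{PDG}.

In charmonium one obtains $\Delta_2(c\bar c)\ge60(3)$~MeV, while experiment
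gives 48.4(9)~MeV. No choice of the potential within our class removes
this discrepancy. A reduction of this splitting by the nearby open-charm
channels was predicted in Ref.~\cite{MR}. These channels also affect the
input $D(c\bar c)$: raising it by 10~MeV lowers the bound (\ref{low}) by
about 1.4~MeV. The upper bounds (\ref{up1}) and (\ref{up2}) do not use the
$2S$ charmonium masses.

\section{Conclusion}

We have proved the conjecture of Ref.~\cite{CIKM} for the ground state of
any admissible potential and disproved it for the $2S$ state. For concave
potentials with increasing $rV''/V'$ we have also shown that
$|R_1(0)|^2/(\mu D)^{3/2}$ increases and $|R_2(0)/R_1(0)|^2$ decreases with
the reduced mass.

With a universal coupling these results determine $M(B_c^*)-M(B_c)$ from
the measured masses and $m_b/m_c$ alone. For $m_b/m_c=3.4$ it lies between
58.9(3) and 63.9(8)~MeV, so that $M(B_c^*)$ lies between about 6333 and
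6338~MeV. With the dynamical masses of Ref.~\cite{BBD}, the present $B_s$
data exclude a universal description of the $B$, $B_s$, and $\Upsilon$
splittings for the whole class of potentials.

The bounds are exact for Eqs.~(\ref{hfs}) and (\ref{sch}), but they are not
bounds in full QCD. The quoted errors do not include further relativistic
corrections, annihilation, or open channels. We have obtained no
corresponding theorem for the $3S$ state.

\end{document}
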